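\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generalized Lotka-Volterra (GLV) Models with Cycles and Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Generalized Lotka-Volterra (GLV) system with parallel updating,
$$ w_i(t+1)=\lambda_i(t)\,w_i(t)+a\,\bar w(t)-c\,\bar w(t)\,w_i(t),\qquad i=1,\dots,N .$$
For almost every admissible growth rate $r=\langle\lambda\rangle+a$, including the chaotic ones, we prove that its stationary states obey Pareto's rank-size law, as $N\to\infty$, up to the richest trader. The exponent solves
$$ \int \ln\big\langle(\lambda-rx)^{\alpha}\big\rangle\,d\mu_r(x)=0\qquad(\alpha>1), $$
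where $\mu_r$ is the physical measure of the logistic map. For $r<3$ this is Solomon's exponent. For $r>3$ it is strictly smaller, and it is discontinuous in $r$ at typical parameters with one-band chaos. The main step is a proof that the noise generated by the finite system itself selects the measure $\mu_r$.
\end{abstract}

\section{Introduction}

The sizes of fortunes, firms and cities are distributed by power laws $P(w)\sim w^{-1-\alpha}$ (Pareto 1897; Zipf 1949; Gabaix 2009). Such laws arise when random multiplicative growth is combined with a small additive income (Kesten 1973; Goldie 1991).

The GLV model couples $N$ processes of this kind through their average $\bar w$ (Solomon and Levy 1996; Biham et al.\ 1998; Solomon 1999). By neglecting the fluctuations of $\bar w$ around its fixed point, Solomon (1999) obtained a power law whose exponent $\alpha_0$ solves
\begin{equation}
\big\langle(1+\lambda-\langle\lambda\rangle-a)^{\alpha_0}\big\rangle=1 .
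\label{sol}
\end{equation}
He concluded that the exponent depends neither on $c$ nor on $\langle\lambda\rangle$, and predicted L\'evy fluctuations of $\bar w$ with the same index. Later work in continuous time gave $\alpha=1+2a/\mathrm{Var}\,\lambda$ and found this value insensitive to the motion of the total wealth (Bouchaud and M\'ezard 2000; Solomon and Richmond 2002; Malcai et al.\ 2002).

When all $N$ equations are iterated together, $\bar w$ follows a noisy logistic map. Its fixed point is unstable for $\langle\lambda\rangle+a>3$ and gives way to cycles and chaos (May 1976). Biham et al.\ (1998) noted this and studied the variant in which one trader is updated at a time. To our knowledge the wealth distribution of the parallel system has not been determined beyond the instability.

Two other lines of work are close to ours. First, a common driving signal is known to affect power laws. Teramae and Kuramoto (2001) found anomalous scaling for noisy units in a chaotic mean field. Gomez (2025) showed that with aggregate shocks the Pareto index depends on average logarithmic returns, and our formula has a similar structure. In GLV, however, the signal is produced by the traders. Chaos amplifies each individual shock, so the traders are not independent given the signal.

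Second, chaotic quadratic maps are known to keep their statistics under weak independent noise (Benedicks and Young 1992; Baladi and Viana 1996; Shen 2013). These theorems do not apply to the noise in $\bar w$, whose law depends on the whole past. The distinction matters, since arbitrarily weak feedback can hold a chaotic map near an unstable fixed point (Ott et al.\ 1990).

{\bf We prove the Pareto law for the stationary $N$-trader system in the steady, periodic and chaotic regimes, and we find its exponent. Eq.~(\ref{sol}) is exact in the steady regime and is a strict upper bound in the other two.}

After stating the results we go from the simpler systems to the full one:
\begin{itemize}
\item The average wealth as a weakly kicked logistic map (Section 4).
\item Multiplicative processes driven by an average with known statistics (Section 5).
\item The single-variable logistic map without noise (Section 6).
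\item The full system, where the statistics of the average must be found (Sections 7, 8).
\item The exponent as a function of the growth rate (Section 9).
\end{itemize}

\section{Basic concepts and assumptions}

The constants $a$ and $c$ are positive. The factors $\lambda_i(t)=\langle\lambda\rangle+\xi_i(t)$ are independent and identically distributed in $i$ and $t$, and $\langle\cdot\rangle$ is the average over one factor. We assume that $\xi$ has a bounded density, that $|\xi|\le b$, and that $\PP(\xi>a)>0$. Without the last condition eq.~(\ref{sol}) has no positive root.

We call $r=\langle\lambda\rangle+a$ {\it admissible} if
\begin{equation}
r>1+b,\qquad (r+b)^2/4<r-a-b .
\label{adm}
\end{equation}
These conditions keep the wealth positive, and they imply $a+b<1$. The admissible $r$ form an open interval which fills $(1,4)$ as $b\to0$. For the values $a=0.00023$, $b=0.05$ of Biham et al.\ (1998) it contains $1.05<r\le3.84$.

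We choose the unit of wealth so that $c=r$, and put
$$x_t=\bar w(t),\qquad g(x)=r(1-x),\qquad f(x)=x\,g(x),\qquad x^*=1-1/r .$$
The GLV system and its average over $i$ become
\begin{align}
w_i(t+1)&=M_i(t)\,w_i(t)+a x_t, & M_i(t)&=g(x_t)-a+\xi_i(t), \label{glv}\\
x_{t+1}&=f(x_t)+\zeta_t, & \zeta_t&=\frac1N\sum_i\xi_i(t)\,w_i(t). \label{mean}
\end{align}
We call $\zeta_t$ the {\it kick}.

Let $x_+=(r+b)^2/4r$, $x_-=\min\{(r-b-1)/r,\ x_+(r-b-rx_+)\}$ and $I=[x_-,x_+]\subset(0,1)$. If all $w_i(t)\ge0$, then $x_{t+1}$ lies between the two values $x_t(r\pm b-rx_t)$. The upper one is at most $x_+$. The lower one is concave in $x_t$ and is at least $x_-$ at both ends of $I$. Hence $x_t\in I$ implies $x_{t+1}\in I$. By eq.~(\ref{adm}), the factors $M_i$ then lie between two positive constants, and
\begin{equation}
rx_->a\qquad\text{if } r>3 .
\label{rxa}
\end{equation}

The dynamics is thus a Feller chain on the compact set $\{w\ge0,\ \bar w\in I\}$, and it has stationary states. {\it For each $N$ we take an arbitrary one} and run it over all integer times. Then $w_i\ge ax_-$. We write $\F_t$ for the history before the $\xi_i(t)$ are drawn.

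We distinguish two kinds of growth rates. Let $\omega_n=f^n(1/2)$ and $d(y)=|y-1/2|$.
\begin{itemize}
\item $r$ is {\it periodic} if $f$ has a cycle whose multiplier has modulus less than $1$. Then $\mu_r$ is the uniform measure on the cycle. For $1<r<3$ the cycle is the fixed point $x^*$.
\item $r$ is {\it chaotic} if $|(f^n)'(\omega_1)|$ grows exponentially (the Collet-Eckmann condition) and, for some $C_0,q>0$,
\begin{equation}
d(\omega_n)\ge C_0^{-1}n^{-q}\qquad(n\ge1).
\label{rec}
\end{equation}
Then $\mu_r$ is the unique absolutely continuous invariant probability measure of $f$.
\end{itemize}
Lebesgue almost every $r\in(1,4)$ is periodic or chaotic (Lyubich 2002; Avila and Moreira 2005). In both cases $\mu_r$ is ergodic and describes almost every orbit, so it is carried by $I$.

Limits are taken as $N\to\infty$ with $r$, $a$ and the law of $\xi$ fixed. Constants $C$ do not depend on $N$. We put $\ell=\ln N$ and write $X\lesssim Y$ for $X\le C\ell^C Y$. ``With high probability'' means with probability tending to $1$, and $o_P(n)$ is a quantity whose ratio to $n$ tends to $0$ in probability. The Lebesgue measure of a set $B$ is $|B|$.

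\section{The shape of the wealth distribution}

Define
\begin{equation}
\psi_s(x)=\ln\big\langle(g(x)-a+\xi)^s\big\rangle,\qquad \Psi(s)=\int\psi_s\,d\mu_r .
\label{psi}
\end{equation}
Since $\ln g(x)=\ln f(x)-\ln x$, the invariance of $\mu_r$ gives
\begin{equation}
\int\ln g\,d\mu_r=0 .
\label{zero}
\end{equation}
The function $\Psi$ is convex, $\Psi(0)=0$, and $\Psi(1)=\int\ln(g-a)\,d\mu_r<0$. By eq.~(\ref{zero}) and $\PP(\xi>a)>0$, it tends to $+\infty$ as $s\to\infty$. It therefore has exactly one positive root $\alpha=\alpha(r)$, with $\alpha>1$ and $\Psi'(\alpha)>0$.

Let $w_{(1)}\ge\dots\ge w_{(N)}$ be the ranked wealths at time $0$.

\begin{theorem}
Let $r$ be admissible and either periodic or chaotic.
\begin{itemize}
\item[(i)] The law of $x_0$ converges weakly to $\mu_r$.
\item[(ii)] For every sequence of ranks $1\le k=o(N)$,
$$\frac{\ln(w_{(k)}/\bar w)}{\ln(N/k)}\to\frac1\alpha\qquad\text{in probability.}$$
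\item[(iii)] The kicks satisfy $\ln|\zeta_0|/\ln N\to-1+\max(1/\alpha,1/2)$ in probability.
\item[(iv)] Let $r$ be periodic. There are a random point $z_0$ of the cycle and variables $W_1,\dots,W_N$ such that $x_0-z_0\to0$ and $\max_i|w_i(0)/W_i-1|\to0$ in probability. Given $z_0$, the $W_i$ are independent, with a common law that does not depend on $N$ and satisfies
$$\PP(W_i>u\mid z_0)\sim C(z_0)\,u^{-\alpha}\qquad(u\to\infty),\quad C(z_0)>0 .$$
If $\alpha<2$, then given $z_0$ the variable $N^{1-1/\alpha}\zeta_0$ converges to a L\'evy-stable law of index $\alpha$.
\end{itemize}
\end{theorem}

In the next statement $r$ ranges over the parameters of Theorem 1, with $a$ and the law of $\xi$ fixed. The number $\alpha_0$ then does not depend on $r$.

\begin{theorem}\
\begin{itemize}
\item[(i)] $\alpha(r)=\alpha_0$ for $r<3$, and $1<\alpha(r)<\alpha_0$ for $r>3$.
\item[(ii)] If $r$ is chaotic and the preimages of $x^*$ accumulate at $1/2$, then
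$$\limsup_{r'\to r}\alpha(r')=\alpha_0>\alpha(r).$$
\end{itemize}
\end{theorem}

The condition on preimages holds when $f$ is topologically mixing on $[\omega_2,\omega_1]$ (one-band chaos). Such chaotic parameters have positive measure (Young 1992), also within the admissible interval if $b$ is small.

\section{The average wealth as a weakly kicked logistic map}

The natural size of a kick is $\sigma_t=N^{-1}\|w(t)\|$, where $\|\cdot\|$ is the Euclidean norm. By the Cauchy-Schwarz inequality and eq.~(\ref{glv}),
\begin{equation}
\sigma_t\ge x_-N^{-1/2},\qquad \sigma_t\le C\sigma_{t+1}.
\label{sig}
\end{equation}
We use two facts about a fixed nonzero vector $u$:
\begin{gather}
\PP\Big(\Big|\sum_i u_i\xi_i\Big|>\ell\,\|u\|\Big)\le2e^{-\ell^2/2b^2}, \label{hoe}\\
\sum_i u_i\xi_i\ \text{ has a density bounded by }C/\|u\| . \label{den}
\end{gather}
The first is Hoeffding's inequality. The second is Theorem 1.2 of Rudelson and Vershynin (2015). By eq.~(\ref{hoe}), the event
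$$\mathcal H=\{\,|\zeta_t|\le\ell\sigma_t\ \text{ for all }|t|\le3\ell^2\,\}$$
fails with probability $o(1/N)$.

\begin{lemma}\label{small}
There is $\delta\in(0,1)$ such that, with high probability, $|\zeta_t|\le N^{-\delta}$ for all $|t|\le3\ell^2$.
\end{lemma}

\begin{proof}
Put $v_i=w_i/\bar w$ and $G=x_{t+1}/x_t=g(x_t)+N^{-1}\sum_j\xi_jv_j$, so that $a<G\le r+b$. Then $v_i(t+1)=A_iv_i(t)+a/G$ with $A_i=M_i/G\le C$, and
$$\frac1N\sum_i v_iA_i=1-\frac aG\le1-\frac a{r+b}.$$
Let $G'$ be $G$ with $\xi_i$ and $\xi_j$ exchanged. The exchange preserves the law of the noise, so
$$\E[A_i-A_j\mid\F_t]=-\frac{v_i-v_j}{2N}\,\E\Big[\frac{(\xi_i-\xi_j)^2}{GG'}\,\Big|\,\F_t\Big].$$
Thus richer traders have smaller expected factors. For $p>1$ we use $A_i^p\le C^{p-1}A_i$ and Chebyshev's sum inequality with the weights $v_i/N$:
$$\frac1N\sum_i v_i^p\,\E[A_i^p\mid\F_t]\le C^{p-1}\Big(1-\frac a{r+b}\Big)\frac1N\sum_i v_i^p .$$
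Fix $p\in(1,2)$ so close to $1$ that the prefactor is less than $1$. Minkowski's inequality and stationarity give $\E\,N^{-1}\sum_i v_i^p\le C$, and hence $\E\sigma_t^p\le CN^{1-p}$. By Markov's inequality and the bound on $\mathcal H$, any $\delta<1-1/p$ will do.
\end{proof}

It follows that every weak limit of the law of $x_0$ is an $f$-invariant measure on $I$. For $r<3$ all orbits in $I$ converge to $x^*$, which proves Theorem 1(i) in that case. For $r>3$ there are other invariant measures, and Sections 6--8 show that $\mu_r$ is the one selected.

\section{Multiplicative processes driven by their own average}

Here we deduce parts (ii)--(iv) of Theorem 1 from part (i).

\paragraph{Time averages.} For continuous $\phi$ and any sequence $n=n_N\to\infty$,
\begin{equation}
\max_{m\le n}\Big|\sum_{t=0}^{m-1}\phi(x_t)-m\int\phi\,d\mu_r\Big|=o_P(n),
\label{erg}
\end{equation}
and the same holds for sums over $-m\le t<0$. Indeed, cut time into blocks of a fixed length $h$. The expectation of the left side, divided by $n$, is at most $\E|h^{-1}\sum_{t=0}^{h-1}\phi(x_t)-\int\phi\,d\mu_r|+Ch/n$. By part (i) and Lemma \ref{small}, this converges to the $L^1(\mu_r)$ norm of $h^{-1}\sum_{t=0}^{h-1}\phi\circ f^t-\int\phi\,d\mu_r$. That norm is small for large $h$ by ergodicity.

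\paragraph{Upper bound in (ii).} Put $L=\ln(N/k)\to\infty$ and fix a small $\eps>0$. Iterating eq.~(\ref{glv}),
\begin{equation}
w_i(0)=\sum_{m=0}^{n-1}ax_{-m-1}\Pi_i(m)+w_i(-n)\Pi_i(n),\qquad \Pi_i(m)=\prod_{t=-m}^{-1}M_i(t).
\label{series}
\end{equation}
Each factor $M_i(t)^se^{-\psi_s(x_t)}$ has mean $1$ given $\F_t$. We apply Markov's inequality to products of these factors, with $s=1$ and $s=\alpha$, and then use eq.~(\ref{erg}). For any $n\to\infty$ this gives
\begin{equation}
\frac1N\sum_i w_i(-n)\Pi_i(n)\le e^{n\Psi(1)+o_P(n)},\qquad
\frac1N\sum_i\sum_{m<n}\Pi_i(m)^\alpha\le e^{o_P(n)} .
\label{mom}
\end{equation}
Take $n=\lceil2L/|\Psi(1)|\rceil$. With high probability, fewer than $k/2$ traders have $w_i(-n)\Pi_i(n)>1$, and fewer than $k/2$ have $\max_{m<n}\Pi_i(m)>e^{(1+\eps)L/\alpha}$. Hence $w_{(k)}\le1+ne^{(1+\eps)L/\alpha}$.

\paragraph{Lower bound in (ii).} We use exponential tilting, as for branching random walks (Biggins 1977). Stopping the tilted weights makes independence of the traders unnecessary. Put
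$$n=\Big\lfloor\frac{(1-2\eps)L}{\alpha\Psi'(\alpha)}\Big\rfloor,\qquad H=e^{(1-\eps)L},\qquad Z_i(m)=\prod_{t=0}^{m-1}M_i(t)^\alpha e^{-\psi_\alpha(x_t)} .$$
Let $\tau_i$ be the first $m\le n$ with $Z_i(m)>H$, or $n$ if there is none. Then $\hat Z_i=Z_i(\tau_i)\le CH$ and $\E\hat Z_i=1$. For $i\ne j$ the factors $M_i(t)$ and $M_j(t)$ are independent given $\F_t$. The product of the two stopped martingales is therefore a martingale, and $\E\hat Z_i\hat Z_j=1$. So $N^{-1}\sum_i\hat Z_i$ has mean $1$ and variance at most $CH/N\to0$.

Let $\psi'_s=\partial\psi_s/\partial s$. Under the probability measure $Z_i(n)\PP$, the process
$$X_i(m)=\sum_{t=0}^{m-1}\big[\ln M_i(t)-\psi'_\alpha(x_t)\big],\qquad m\le n,$$
is a martingale with bounded increments. Call trader $i$ {\it typical} if $|X_i(\tau_i)|\le n^{2/3}$. Chebyshev's inequality gives $\E[\hat Z_i;\ i\text{ not typical}]\le Cn^{-1/3}$. With high probability, then, the $\hat Z_i$ of the typical traders sum to at least $N/2$. The number of these traders is at least $N/(2CH)\ge k$.

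By eq.~(\ref{erg}) and $\Psi(\alpha)=0$, with high probability all typical traders satisfy
$$\ln\hat Z_i=\alpha X_i(\tau_i)+\sum_{t=0}^{\tau_i-1}(\alpha\psi'_\alpha-\psi_\alpha)(x_t)\le n\alpha\Psi'(\alpha)+o_P(n)<\ln H .$$
They therefore have $\tau_i=n$, and
$$\ln w_i(n)\ge\ln(ax_-)+\sum_{t=0}^{n-1}\ln M_i(t)\ge(1-2\eps)L/\alpha-o_P(L).$$
By stationarity, and since $\bar w\in I$, this completes part (ii).

\paragraph{The size of the kicks.} Apply part (ii) at the ranks $\lceil N^{j/J}\rceil$, $0\le j<J$, and use the monotonicity of $w_{(k)}$ between them. This gives $\|w\|^2\le N^{\max(2/\alpha,1)+1/J+o_P(1)}$ for every fixed $J$. Also $\|w\|^2\ge\max(w_{(1)}^2,Nx_-^2)$. The ratio $\zeta_0/\sigma_0$ has bounded variance and, by eq.~(\ref{den}), a bounded density. Part (iii) follows.

\paragraph{Cycles.} Let $r$ be periodic and $n=\lfloor\ell^2\rfloor$. Let $(z_t)$ be the periodic orbit for which $z_{-2n}$ is the point of the cycle nearest to $x_{-2n}$. Part (i), the contraction near the cycle and Lemma \ref{small} give, with high probability, $|x_t-z_t|\le CN^{-\delta}$ for $-n\le t\le0$. Define
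$$W_i=\sum_{m\ge0}az_{-m-1}\prod_{t=-m}^{-1}\big(g(z_t)-a+\xi_i(t)\big),$$
with the $\xi_i(t)$ for $t<-n$ replaced by fresh independent copies. Given $z_0$, the $W_i$ are independent and identically distributed.

The first $n$ terms agree with those of eq.~(\ref{series}) up to factors $1+O(nN^{-\delta})$. The remainders of both series, summed over $i$, are at most $Ne^{n\Psi(1)+o_P(n)}\to0$, as in eq.~(\ref{mom}). Since $W_i\ge ax_-$, we get $\max_i|w_i(0)/W_i-1|\to0$.

Grouping the terms by periods gives $W=AW'+B$, where $W'$ is a copy of $W$ independent of $(A,B)$. Here $A$ and $B$ are positive and bounded, $A$ has a density, and $\E A^\alpha=1$. Under these conditions $\PP(W>u)\sim Cu^{-\alpha}$ with $C>0$ (Kesten 1973; Goldie 1991).

The variable $\xi W$ is centered, and by dominated convergence its two tails are asymptotic to constant multiples of $u^{-\alpha}$. For $\alpha<2$ the sum $N^{-1/\alpha}\sum_i\xi_i(0)W_i$ therefore has a stable limit. The difference $\sum_i\xi_i(0)(w_i(0)-W_i)$ has conditional variance $o_P(\sum_iW_i^2)=o_P(N^{2/\alpha})$. This proves part (iv).

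\section{The single-variable logistic map}

In Sections 6--8, $r>3$ is periodic or chaotic. We use the following known facts, in which $\Lambda>1$ is a constant.

For $y\in[0,1]$, let $T\subset\mathbb R$ be the largest open interval around $y$ on which $(f^n)'\ne0$. Let $\rho_n(y)$ be the distance from $f^n(y)$ to the boundary of $f^n(T)$, with $\rho_n(y)=0$ if $(f^n)'(y)=0$. The boundary points of $f^n(T)$ are among $\omega_1,\dots,\omega_n$.

\begin{itemize}
\item {\it Koebe principle} (de Melo and van Strien 1993, Section IV.1). Suppose $\rho_n(y)\ge\rho>0$. On the interval of radius $\rho/(18|(f^n)'(y)|)$ around $y$, the map $f^n$ is monotone and its derivative is within a factor $9$ of $(f^n)'(y)$. This interval omits $1/2$, so
\begin{equation}
d(y)\,|(f^n)'(y)|\ge\rho/18 .
\label{koebe}
\end{equation}
\item {\it Expansion away from the critical point} (Ma\~n\'e 1985; de Melo and van Strien 1993, Chapter III). Let $U$ be an open set containing $1/2$ and the attracting cycle, if there is one. The points of $[0,1]$ that avoid $U$ for $n$ steps have $|(f^n)'|\ge C^{-1}\Lambda^n$ and total measure at most $C\Lambda^{-n}$. The constants depend on $U$.
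\item {\it Short branches} (Nowicki and Sands 1998). For chaotic $r$ all cycles repel, and the intervals of monotonicity of $f^n$ in $[0,1]$ have length at most $C\Lambda^{-n}$.
\item {\it Large deviations} (Keller and Nowicki 1992; see also Young 1992; Melbourne and Nicol 2008). For Lipschitz $\phi$ and $\eta>0$ put
$$\mathcal B_n(\eta)=\Big\{y\in[0,1]:\ \Big|\frac1n\sum_{k=0}^{n-1}\phi(f^k(y))-\int\phi\,d\mu_r\Big|>\eta\Big\}.$$
For chaotic $r$, the support $A$ of $\mu_r$ is a cycle of intervals with $1/2$ in its interior, and $|\mathcal B_n(\eta)\cap A|$ decays exponentially in $n$.
\end{itemize}

For both kinds of $r$ these facts imply that
\begin{equation}
|\mathcal B_n(\eta)|\ \text{ decays exponentially in }n .
\label{ld}
\end{equation}
To see this, take for $U$ the interior of $A$ in the chaotic case. In the periodic case take $U$ with its closure in the basin of the cycle, which contains $1/2$ by Singer's theorem. Fix a small $\eps$. Outside a set of exponentially small measure, $y$ first enters $U$ at a time $k\le\eps n$. In the periodic case such a point is not in $\mathcal B_n(\eta)$ for large $n$. In the chaotic case $y\in\mathcal B_n(\eta)$ forces $f^k(y)\in\mathcal B_n(\eta/2)\cap A$. Since $|f'|$ is bounded below outside $U$, these points have measure at most $C^{\eps n}|\mathcal B_n(\eta/2)\cap A|$, which is exponentially small for small $\eps$.

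We call the pair $(y,n)$ {\it $\rho$-expanding} if
$$\rho_n(y)\ge\rho\qquad\text{and}\qquad|(f^n)'(y)|\ge\rho\Lambda^n .$$

\begin{lemma}\label{exp}
There are positive constants $C,\nu,h$ with the following properties.
\begin{itemize}
\item[(a)] If $r$ is chaotic and $d(f^n(y))\le n^{-q}/(2C_0)$, then $(y,n)$ is $C^{-1}n^{-q}$-expanding.
\item[(b)] If $r$ is chaotic and $d(f^k(y))\ge u>0$ for $0\le k<n$, then $(y,n)$ is $C^{-1}u^\nu$-expanding.
\item[(c)] Let $r$ be periodic and let $K\subset[0,1]$ be the complement of the basin of the cycle. If $y,\dots,f^n(y)$ are within $2h$ of $K$, then $(y,n)$ is $C^{-1}$-expanding.
\end{itemize}
\end{lemma}

\begin{proof}
For chaotic $r$, the Koebe principle and the shortness of the branches give $|(f^n)'(y)|\ge C^{-1}\rho_n(y)\Lambda^n$. It thus suffices to bound $\rho_n=\rho_n(y)$ from below. Part (a) follows from eq.~(\ref{rec}).

For (b), consider the end of $f^n(T)$ nearest to $f^n(y)$. For some $1\le i\le n$, the interval $V$ between $1/2$ and $f^{n-i}(y)$ is mapped monotonically by $f^i$ onto an interval $J$ of length $\rho_n$. Let $m=\lfloor\frac12\log_4(1/\rho_n)\rfloor$. Since $|f'|\le4$, the intervals $f^k(J)$ with $k<m$ have length at most $\rho_n^{1/2}$. If two of them contained $1/2$, we would have $d(\omega_j)\le\rho_n^{1/2}$ for some $1\le j<m$. For small $\rho_n$ this contradicts eq.~(\ref{rec}). Hence $V$ is covered by two intervals of monotonicity of $f^{i+m}$, and $u\le|V|\le2C\Lambda^{-m}$. This gives $\rho_n\ge C^{-1}u^\nu$.

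For (c), the closure of $\{1/2,\omega_1,\omega_2,\dots\}$ is a compact subset of the basin. Let $3h$ be its distance from $K$. Then $\rho_n\ge h$, and Ma\~n\'e's theorem bounds the derivative.
\end{proof}

\section{Reducing GLV to independent traders along one orbit}

We now show that the feedback cannot concentrate $x_0$ on a thin set. We go back to the last time at which a kick could move $x_0$ by a given small distance $R$. From that time on, the average stays close to one logistic orbit, and the traders can be replaced by independent ones driven by that orbit.

Fix $\gamma>0$. For a starting time $-\ell^2\le j<0$ and for $j\le k\le0$, put
$$z_k=f^{k-j}(x_j),\qquad D_k=\prod_{t=k}^{-1}f'(x_t),\qquad \tilde D_k=\prod_{t=k}^{-1}f'(z_t).$$

\begin{lemma}\label{lin}
Let $R>0$. Suppose that $|\zeta_kD_{k+1}|\le C\ell R$ for $j\le k<0$, and that $R\le36N^{-\gamma}d(x_k)|D_k|$ for $j<k<0$. Then for large $N$ and $j\le k<0$,
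\begin{gather*}
|x_k-z_k|\lesssim N^{-\gamma},\qquad |\tilde D_k-D_k|\lesssim N^{-\gamma}|D_k|,\qquad |x_0-z_0|\lesssim R,\\
\Big|x_0-z_0-\sum_{t=j}^{-1}\tilde D_{t+1}\zeta_t\Big|\lesssim N^{-\gamma}R .
\end{gather*}
\end{lemma}

\begin{proof}
The difference $e_k=x_k-z_k$ obeys $e_{k+1}=f'(x_k)e_k+re_k^2+\zeta_k$, with $e_j=0$. Put $E_k=e_kD_k$, so that $E_{j+1}=\zeta_jD_{j+1}$. Since $|f'(x)|=2r\,d(x)$, for $k>j$ we have
$$|E_{k+1}-E_k-\zeta_kD_{k+1}|=\frac{E_k^2}{2d(x_k)|D_k|}\le18N^{-\gamma}\frac{E_k^2}{R}.$$
By induction $|E_k|\le2C\ell R\,(k-j)$, and the right sides sum to $\lesssim N^{-\gamma}R$. It also follows that $|f'(z_k)/f'(x_k)-1|=|e_k|/d(x_k)\lesssim N^{-\gamma}$ for $j<k<0$. These bounds give all four statements.
\end{proof}

Let $\mathcal E(\rho,\gamma)$ be the following event: for each $1\le n\le\ell^2$, if $|f^k(x_{-n})-x_{k-n}|\le N^{-\gamma/2}$ for all $0\le k\le n$, then $(x_{-n},n)$ is $\rho$-expanding.

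\begin{lemma}\label{key}
Let $N^{-1}\le\rho\le1$ and $0<R\le\rho N^{-\gamma}$. Let $B$ be a Borel set and $B^+$ its $RN^{-\gamma/2}$-neighborhood. Suppose that $|J\cap B^+|\le\theta R$ for every interval $J$ of length $R$, where $0<\theta\le1$. Then, uniformly in $\rho$, $R$, $B$ and $\theta$,
$$\PP\big(\mathcal E(\rho,\gamma),\ x_0\in B\big)\lesssim\theta^{1/2}+N^{-1}.$$
\end{lemma}

\begin{proof}
We work on $\mathcal E(\rho,\gamma)\cap\mathcal H$.

{\it Step 1: the starting time.} Call $k<0$ {\it quiet} if $\sigma_t|D_{t+1}|<R$ for all $k\le t<0$. We claim that every quiet $k\ge-\ell^2$ satisfies
\begin{equation}
d(x_k)|D_k|\ge\rho/36,\qquad |D_k|\ge\rho\Lambda^{|k|}/2 .
\label{quiet}
\end{equation}
Suppose this holds at the times strictly between $k$ and $0$. Then Lemma \ref{lin} applies with starting time $k$, and the logistic orbit of $x_k$ stays within $N^{-\gamma/2}$ of the actual one up to time $0$. Hence $(x_k,|k|)$ is $\rho$-expanding. The derivative along this orbit is $(1+o(1))D_k$, so eq.~(\ref{koebe}) gives eq.~(\ref{quiet}) at time $k$. The claim follows by induction.

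By eqs.~(\ref{sig}) and (\ref{quiet}), the time $-\lfloor\ell^2\rfloor$ is not quiet for large $N$. Let $j<0$ be the latest time that is not quiet. We bound the probability separately for each of the at most $\ell^2$ values of $j$.

If $j=-1$, then $\sigma_{-1}\ge R$. Given $\F_{-1}$, the point $x_0$ has density at most $C/\sigma_{-1}$, and on $\mathcal H$ it lies in a known interval of length $2\ell\sigma_{-1}$. This case contributes at most $C\ell\theta$.

If $j\le-2$, then $j+1$ is quiet, and eq.~(\ref{sig}) gives $R\le\sigma_j|D_{j+1}|\le CR$. So Lemma \ref{lin} applies with starting time $j$. In particular
\begin{equation}
\sigma_j|\tilde D_{j+1}|\ge R/2 ,
\label{spread}
\end{equation}
a condition which depends only on $\F_j$.

{\it Step 2: removing the feedback.} For fixed $j\le-2$ define, on the whole probability space, $\tilde w_i(j)=w_i(j)$ and
$$\tilde w_i(k+1)=\tilde M_i(k)\tilde w_i(k)+az_k,\qquad \tilde M_i(k)=g(z_k)-a+\xi_i(k),$$
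$$\tilde\zeta_k=\frac1N\sum_i\xi_i(k)\tilde w_i(k),\qquad Y=\sum_{k=j}^{-1}\tilde D_{k+1}\tilde\zeta_k .$$
Since $z_k\in I$, the coefficients here and in eq.~(\ref{glv}) are bounded below by a positive constant. Therefore $|\ln(\tilde w_i(k)/w_i(k))|\le C\sum_{t=j}^{k-1}|x_t-z_t|$, and on the event of Step 1 this is $\lesssim N^{-\gamma}$.

The vector $w(k)-\tilde w(k)$ is $\F_k$-measurable. After discarding an event of probability $o(1/N)$, eq.~(\ref{hoe}) thus gives $|\zeta_k-\tilde\zeta_k|\lesssim N^{-\gamma}\sigma_k$ for $j\le k<0$. As $\sigma_k|\tilde D_{k+1}|\le CR$, Lemma \ref{lin} yields
$$|x_0-z_0-Y|\lesssim N^{-\gamma}R,\qquad |Y|\lesssim R .$$
So $x_0\in B$ forces $z_0+Y\in B^+$, and $Y$ must lie in an $\F_j$-measurable set $A_j$ with $|A_j|\lesssim\theta R$. It remains to bound $\PP(Y\in A_j\mid\F_j)$ when eq.~(\ref{spread}) holds.

{\it Step 3: later kicks cannot cancel the first one.} Given $\F_j$ and the noise after time $j$, the variable $Y$ is affine in the $\xi_i(j)$:
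$$Y=Y'+\frac1N\sum_i w_i(j)\,p_i\,\xi_i(j),\qquad
p_i=\tilde D_{j+1}+\sum_{k=j+1}^{-1}\tilde D_{k+1}\,\xi_i(k)\prod_{j<t<k}\tilde M_i(t).$$
The identity $f'(z_k)+\xi_i(k)=\tilde M_i(k)-(rz_k-a)$ at $k=j+1$ shows that
$$p_i/\tilde D_{j+2}=\tilde M_i(j+1)\,Q_i-(rz_{j+1}-a),$$
where $Q_i$ depends only on $\F_j$ and the noise after time $j+1$. By eq.~(\ref{rxa}), $rz_{j+1}-a$ is bounded below by a positive constant.

For small $u$, the inequality $|p_i|<u|\tilde D_{j+2}|$ therefore requires $Q_i\ge C^{-1}$. It then confines $\xi_i(j+1)$ to an interval of length $Cu$. Hence
$$\PP\big(|p_i|<u|\tilde D_{j+2}|\ \big|\ \F_j\big)\le Cu\qquad(u>0).$$
By Markov's inequality, except with conditional probability $2Cu$, the traders with $|p_i|\ge u|\tilde D_{j+2}|$ carry at least half of $\|w(j)\|^2$. In that case eq.~(\ref{spread}) shows that the vector $(w_i(j)p_i/N)_i$ has norm at least $uR/12$. The $p_i$ do not involve the noise at time $j$, so eq.~(\ref{den}) gives
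$$\PP(Y\in A_j\mid\F_j)\le2Cu+\frac{C|A_j|}{uR}\lesssim u+\frac\theta u .$$
We take $u=\theta^{1/2}$ and sum over $j$.
\end{proof}

\section{The statistics of the average wealth}

We now prove Theorem 1(i) for $r>3$ by applying Lemma \ref{key} twice.

\paragraph{Close approaches to the critical point are rare.} Let $r$ be chaotic and $0<\eps<1$. Take
$$B=\{y:d(y)<N^{-\eps}\},\qquad \gamma=\eps/3,\qquad \rho=C^{-1}\ell^{-2q},\qquad R=N^{-\eps/2}.$$
By Lemma \ref{exp}(a), $x_0\in B$ implies $\mathcal E(\rho,\gamma)$. Lemma \ref{key} applies with $\theta=4N^{-\eps/6}$ and gives
\begin{equation}
\PP\big(d(x_0)<N^{-\eps}\big)\lesssim N^{-\eps/12}.
\label{deep}
\end{equation}

\paragraph{Choice of scales.} Now let $r$ be periodic or chaotic, and fix a Lipschitz function $\phi$ and $\eta>0$. We choose new parameters in the following order.
\begin{itemize}
\item $m=\lfloor\frac\delta2\log_4N\rfloor$, and $\gamma\in(0,\delta)$ is such that $\Lambda^{-m}\le N^{-2\gamma}$ for large $N$.
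\item $n=\lfloor\frac\gamma4\log_4N\rfloor$. A displacement of $y$ by $N^{-\gamma/2}$ then changes the average in the definition of $\mathcal B_n$ by $o(1)$. By eq.~(\ref{ld}), $|\mathcal B_n(\eta)|\le CN^{-\beta}$ for some $\beta>0$.
\item For chaotic $r$, $S=\{y:d(y)\ge N^{-\eps}\}$ with a small $\eps<\gamma/2$. For periodic $r$, $S$ is the $h$-neighborhood of $K$.
\end{itemize}
By Lemma \ref{exp}(b,c), if $\eps$ is small enough, every piece of logistic orbit that stays within $N^{-\gamma/2}$ of $S$ is $\rho$-expanding with $\rho=N^{-\min(\gamma,\beta/2)}$. In particular the event
$$\mathcal S=\{x_t\in S\ \text{ for }-\ell^2\le t\le m\}$$
implies $\mathcal E(\rho,\gamma)$. In the rest of this section we restrict to the event of Lemma \ref{small}.

\paragraph{Atypical points are rare.} Suppose that $\mathcal S$ holds and $x_m\in\mathcal B_n(3\eta)$. For $k\le m$ we have $|f^k(x_0)-x_k|\le4^mN^{-\delta}\le N^{-\gamma/2}$. Hence, for some integer power $R$ of $2$, the point $x_0$ belongs to
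$$B_R=\Big\{y\in I:\ (y,m)\text{ is $\rho$-expanding},\ \ f^m(y)\in\mathcal B_n(2\eta),\ \ \frac\rho{72}<R\,|(f^m)'(y)|\le\frac\rho{36}\Big\}.$$
This set is empty unless $4^{-m}\rho/72<R\le\Lambda^{-m}$. That leaves $O(\ell)$ values of $R$, all at most $\rho N^{-\gamma}$.

By the Koebe principle, $f^m$ maps $B_R^+$ to within $N^{-\gamma/2}$ of $\mathcal B_n(2\eta)$, and so into $\mathcal B_n(\eta)$. An interval $J$ of length $R$ that meets $B_R^+$ lies within $2R$ of a point of $B_R$. By the same principle, $f^m$ is monotone on $J$ with $|(f^m)'|\ge\rho/(CR)$. Therefore
$$|J\cap B_R^+|\le\frac{CR}\rho\,|\mathcal B_n(\eta)|\le CN^{-\beta/2}R .$$
Lemma \ref{key}, summed over $R$, gives $\PP(\mathcal S,\ x_m\in\mathcal B_n(3\eta))\to0$.

For chaotic $r$, eq.~(\ref{deep}) and stationarity give $\PP(\mathcal S)\to1$. For periodic $r$, the closure of $[0,1]\setminus S$ is a compact subset of the basin of the attracting cycle. An orbit that starts there and receives sufficiently small kicks stays in a fixed compact subset of the basin. Time averages converge uniformly on that subset, so it is disjoint from $\mathcal B_n(3\eta)$ for large $n$. Thus $x_m\notin\mathcal B_n(3\eta)$ when $\mathcal S$ fails. In both cases
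$$\PP\big(x_m\in\mathcal B_n(3\eta)\big)\to0 .$$

Finally, $|x_{m+k}-f^k(x_m)|\le4^nN^{-\delta}\to0$ for $k<n$. By stationarity,
$$\Big|\E\phi(x_0)-\int\phi\,d\mu_r\Big|=\Big|\E\,\frac1n\sum_{k=0}^{n-1}\phi(x_{m+k})-\int\phi\,d\mu_r\Big|\le3\eta+o(1).$$
Since $\phi$ and $\eta$ are arbitrary, {\bf the stationary law of the average wealth converges to $\mu_r$.} This completes the proof of Theorem 1.

\section{The exponent as a function of the growth rate}

\paragraph{Fluctuations lower the exponent.} For $r<3$ we have $g=1$ on the support of $\mu_r$, and $\Psi(\alpha)=0$ is eq.~(\ref{sol}). In particular $\alpha_0>1$.

For general $r$, put $Z=\xi-a>-1$ and consider the convex function
$$F(u)=\big\langle|1+uZ|^{\alpha_0}\big\rangle^{1/\alpha_0}.$$
By eq.~(\ref{sol}), $F(1)=1$ and $\kappa:=F'(1)=1-\langle(1+Z)^{\alpha_0-1}\rangle$. Jensen's inequality gives $0<\kappa<1$. Hence
$$F(u)\ge1+\kappa(u-1)\ge u^\kappa\qquad(u>0),$$
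and the last inequality is strict unless $u=1$. Taking $u=1/g(x)$ and using eq.~(\ref{zero}) twice,
$$\Psi(\alpha_0)=\alpha_0\int\ln F(1/g)\,d\mu_r\ \ge\ -\alpha_0\kappa\int\ln g\,d\mu_r=0 .$$
Equality requires $\mu_r$ to be concentrated at $x^*$, which is false for $r>3$. Then $\Psi(\alpha_0)>0$, and so $\alpha<\alpha_0$. This proves Theorem 2(i).

\paragraph{Discontinuity.} We construct nearby attracting cycles that spend most of their time near $x^*$. This device is known from the study of physical measures (Thunberg 2001). Let $r$ be as in Theorem 2(ii), and let $J$ be a small open interval around it. Chaotic parameters exceed $1+\sqrt6$, so we may assume that $J$ lies above $1+\sqrt5$.

Periodic parameters are dense (Graczyk and \'Swi\k{a}tek 1997; Lyubich 1997). Each maximal interval of them has a neutral cycle at its ends, and contains a parameter at which $1/2$ is periodic. At $r$ all cycles repel, so $J$ contains a whole such interval. Thus $\omega_n=1/2$ for some $n\ge1$ and some parameter in $J$.

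We claim that the orbit of $1/2$ hits $x^*$ for some $r'\in J$. Otherwise, for every $m$, all real roots of $f^m(y)=x^*$ are simple throughout $J$. They then move continuously over $J$ and never meet $1/2$ or $\omega_n$. At the parameter $r$, by hypothesis and the symmetry of $f$, one such root lies strictly between $1/2$ and $\omega_n$. It would separate these points throughout $J$, which is a contradiction.

So $\omega_j(r')=x^*(r')$ for some $j\ge1$. The function $\omega_j-x^*$ is rational in the parameter and does not vanish at $r=4$. Hence it has a constant nonzero sign just to the right of $r'$.

Define $y_0=1/2$ and $y_{m+1}=\frac12+\sqrt{\frac14-y_m/r}$, so that $f(y_{m+1})=y_m$. For parameters above $1+\sqrt5$, both $\omega_2$ and the lower point of the $2$-cycle are less than $1/2$. The $y_m$ are therefore well defined, and their even and odd subsequences converge monotonically to $x^*$ from opposite sides. By Dini's theorem the convergence is locally uniform in the parameter.

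For large $m$ of the appropriate parity, the intermediate value theorem now gives parameters $r_m\to r'$ with $\omega_j=y_m$. There $f^{j+m}(1/2)=1/2$, so $r_m$ is periodic, and $\mu_{r_m}$ converges to the point mass at $x^*(r')$. The corresponding functions $\Psi(s)$ converge to $\ln\langle(1+Z)^s\rangle$, so $\alpha(r_m)\to\alpha_0$. Since $J$ was arbitrarily small, Theorem 2(ii) follows.

\section{The financial interpretation of the exponent}

Up to the small kicks, $g(x_t)$ is the growth factor of the whole economy at time $t$. Relative to the economy, a rich trader is multiplied by $1+(\xi-a)/g$. His relative risk is amplified in a recession and damped in a boom. By eq.~(\ref{zero}), booms and recessions cancel in the total wealth. Theorem 2 shows that they do not cancel in the tail: {\bf an economy that cycles has a fatter Pareto tail than a steady one with the same individual risk and the same subsidies.}

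The effect persists when the individual noise is weak. Fix $r$, and scale $\xi$ by $\eps$ and $a$ by $\eps^2$. Expanding eq.~(\ref{psi}) and using eq.~(\ref{zero}), we get for bounded $s$
$$\Psi(s)=-sa\int g^{-1}d\mu_r+\frac{s(s-1)}2\langle\xi^2\rangle\int g^{-2}d\mu_r+O(\eps^3).$$
Therefore, as $\eps\to0$,
\begin{equation}
\alpha\to1+\frac{2a}{\langle\xi^2\rangle}\,\Theta(r),\qquad \Theta(r)=\frac{\int g^{-1}d\mu_r}{\int g^{-2}d\mu_r}.
\end{equation}
For $r<3$ one has $\Theta=1$, which is the continuous-time formula. For $r>3$, Jensen's inequality and eq.~(\ref{zero}) give $\int g^{-1}d\mu_r>1$, and so $\Theta\le1/\int g^{-1}d\mu_r<1$.

For $3<r<1+\sqrt6$ everything is explicit. The economy alternates between two growth factors $g_\pm$, the roots of $g^2-(r-1)g+1=0$, and
\begin{equation}
\big\langle(g_++\xi-a)^\alpha\big\rangle\,\big\langle(g_-+\xi-a)^\alpha\big\rangle=1,\qquad
\Theta(r)=\frac{r-1}{(r-1)^2-2}.
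\end{equation}
At $r=3.4$, for example, $\Theta\approx0.64$. In the weak-noise limit, an exponent predicted by eq.~(\ref{sol}) to be $1.5$ is then about $1.32$.

\section{Further questions on GLV}

The results concern parallel updating with constant parameters. They do not contradict the stability of the exponent found for sequential or continuous-time updating, where the average has no period-doubling instability.

Three questions remain open here. The first is the behavior on the null set of growth rates that are neither periodic nor chaotic. The second is the rate of convergence in $N$. The third is the finer shape of the distribution in the chaotic regime, where we have determined the exponents of the wealths and of the kicks but not their prefactors.

\end{document}
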